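# Composing Dinatural Transformations under Substitution: Undecidability and Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrić, and later McCusker and Santamaria, showed that a composite of dinatural transformations is dinatural whenever its graph is acyclic, and that this is the best criterion the graph alone can give. The calculus sought by Kelly also allows transformations to be substituted into one another. We prove that in this calculus the compositionality problem has no algorithmic solution. There are five dinatural transformations, subject to no equations, for which it is undecidable whether a given composite of substitution instances is dinatural in every model. In particular, it is undecidable which diagrams commute by functoriality and dinaturality alone.

We then solve both problems for the extranatural transformations of Eilenberg and Kelly, with closed loops allowed. We attach to each composite a finite combinatorial object, its foam. When no generator has an identity functor as its domain or codomain, the foam is a complete invariant. From this we derive a decision procedure for all extranatural transformations. Under the same condition on generators, we determine exactly which combinations of erasing, branching and bending of variables give a decidable calculus.

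## 1. Introduction

A coherence theorem says which diagrams commute in every category carrying a given structure. Such a structure is usually presented by functors, transformations and equations. Some diagrams commute before any equation is used, merely because the functors are functorial and the transformations are natural. For natural transformations in one variable these diagrams are recognised by string diagrams [8], and efficiently so [4].

Kelly [9, 10] proposed to base the study of coherence on a similar calculus for functors of many variables and mixed variance. In it, functors and transformations would be composed and substituted into each other, with graphs keeping track of the variables. He constructed this calculus in the covariant case. For the extranatural transformations of Eilenberg and Kelly [6], in which every variable occurs exactly twice, he was stopped by the closed loops that appear when graphs are composed.

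The more general dinatural transformations of Dubuc and Street [5] also fail to compose. Petrić [18] found the exact condition on two graphs under which all transformations with those graphs have a dinatural composite. McCusker and Santamaria [12] gave a second proof, in which the composite graph is a Petri net and the condition is its acyclicity. They also defined the substitution of one dinatural transformation into another, and proposed to complete Kelly's programme in this generality, with a view to coherence problems.

Any such application meets two questions about expressions built by composition and substitution. Is a given expression dinatural in every model? Are two given expressions equal in every model? We call these the *compositionality problem* and the *word problem*, and we study them when no equations are imposed. Section 2 sets up the calculus.

In Section 3 we prove that both problems are undecidable (Theorem 3.1). The reason is that the dinaturality of one transformation, applied to a component of another, can create or remove a cycle in the graph. A composite therefore determines a family of Petri nets, and passing between them is enough to run a counter machine. It follows that no computable refinement of the graphs of [12, 18] gives an exact criterion for compositionality under substitution.

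In Section 4 we return to Kelly's case and prove that there both problems are decidable, loops included (Corollary 4.8 and Theorem 4.10). The main step is a coherence theorem (Theorem 4.1). A composite is a way of assigning lengths to a certain two-dimensional complex. The admissible assignments form a connected space, on which the morphism denoted is locally constant. Section 5 locates the boundary between the decidable and undecidable cases (Theorem 5.3).

For covariant functors, the equality studied here is the permutation equivalence of rewriting logic [13]. For left-linear rewriting it has a well-developed theory, including characterisations by tracing symbols [16, 17], and our threads are traces of this kind. Cohen [2] gives sufficient conditions for decidability in the covariant case, and obtains undecidability by imposing equations between transformations. Loops occur in the description of free compact closed categories [11] and in cylindrical string diagrams [19]. Surface diagrams have been used to calculate with extranatural transformations in [15, 21, 22]. To our knowledge, none of this work decides either problem for mixed variance with substitution.

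**Notations.** The set $\mathbb N$ includes $0$. For a list $\alpha$ of signs, $\mathbb C^\alpha$ is the product with a factor $\mathbb C$ for each $+$ and a factor $\mathbb C^{\mathrm{op}}$ for each $-$. As in [12, §3], all functors act on a single category.

Terms are trees with the root at the bottom. A *node* is an occurrence of a functor symbol, and below every node, including the root, there is an *edge*. The *polarity* of a position is the product of the signs of the arguments passed on the way up to it. Two positions are *disjoint* if they are distinct and neither lies above the other. A *context* is a term with one hole.

## 2. The free calculus of substitution

**Definition 2.1.** A *signature* $\Sigma$ consists of finitely many functor symbols, each with a list of signs as its variance, and finitely many *generators* $\varphi\colon l\to r$. Here $l$ and $r$ are terms in a finite, possibly empty, list of variables.

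The *inputs* of a variable are its positive occurrences in $l$ and its negative occurrences in $r$. Its *outputs* are its negative occurrences in $l$ and its positive occurrences in $r$.

A *model* is a category $\mathbb C$ with a functor $\mathbb C^\alpha\to\mathbb C$ for each symbol of variance $\alpha$, and a family $\varphi_U\colon l(U)\to r(U)$, dinatural in each variable, for each generator.

For families of morphisms $a=(a_x)$ and $b=(b_x)$, write $l\langle a,b\rangle$ for $l$ evaluated with $a_x$ at the inputs of $x$ and $b_x$ at its outputs. Define $r\langle a,b\rangle$ in the same way. Dinaturality in all variables says that, for $g_x\colon U_x\to V_x$,

$$r\langle g,1\rangle\circ\varphi_V\circ l\langle g,1\rangle=r\langle 1,g\rangle\circ\varphi_U\circ l\langle 1,g\rangle .\tag{1}$$

We denote this morphism by $\varphi[g]$. When the $g_x$ are components of transformations, it is the horizontal composite of [12, §3]. Extracting $a$ from the left side of (1) and $b$ from the right side gives

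$$\varphi[b\circ g\circ a]=r\langle a,b\rangle\circ\varphi[g]\circ l\langle a,b\rangle .\tag{2}$$

**Definition 2.2.** A variable of a generator is

- *erasing* if it has no input or no output;
- *branching* if it has more than one input or more than one output;
- *bending* if it has an input and an output on the same side of the generator.

A signature is *linear* if every variable has exactly one input and one output. It is *proper* if no side of a generator is a bare variable.

The generators of a linear signature are the extranatural transformations of [6]. The diagonal $x\to x\times x$ is branching. The evaluation $x\times(x\Rightarrow y)\to y$ is linear, and is bending in $x$. Neither is proper.

**Definition 2.3.** A *step* consists of a generator $\varphi\colon l\to r$, closed terms $U_x$ for its variables, and a closed context $C$. It goes from $C[l(U)]$ to $C[r(U)]$ if the hole is positive, and in the opposite direction otherwise. Its *position* is that of the hole. A *composite* is a finite sequence of consecutive steps.

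We write $w\approx w'$ if two composites are connected by the following *moves*, applied in either direction to a segment.

- An *exchange* swaps two consecutive steps at disjoint positions.
- A *slide* replaces one side of (1) by the other, where one $g_x$ is a single step and the others are identities. The copies of that step are performed consecutively, in any order. Both sides may be placed in a context, and are read backwards if its hole is negative.

By (1) and functoriality, every expression formed by vertical and horizontal composition can be written as a composite.

**Proposition 2.4.** *Parallel composites are equal in every model if and only if they are related by $\approx$.*

*Proof.* The moves hold in every model. Conversely, closed terms and $\approx$-classes of composites form a category. A functor symbol acts on it by extending contexts, and exchanges make this action functorial in all arguments together. Slides give (1) for single steps. If (1) holds for two composable morphisms then, by functoriality, it holds for their composite. So we have a model, in which each composite denotes its own class. ∎

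The *word problem* for $\Sigma$ is to decide $\approx$. Free variables of an expression are treated as additional constants.

Now let $X$ be a new constant. A composite $w(X)\colon s(X)\to t(X)$ gives a transformation in every model of $\Sigma$. We call $w$ *dinatural* if this transformation is always dinatural. The *compositionality problem* is to decide this property.

Following Petrić [18], adjoin constants $A,B$ and a generator $f\colon A\to B$. By Proposition 2.4, $w$ is dinatural if and only if

$$t\langle f,1\rangle\circ w(B)\circ s\langle f,1\rangle\approx t\langle 1,f\rangle\circ w(A)\circ s\langle 1,f\rangle .\tag{3}$$

Thus compositionality is a special case of the word problem, and both are recursively enumerable.

**Example 2.5.** Let $D$ have variance $(+,-)$, let $K$ have variance $(+,+,-)$, and let $\top$ be a constant. Consider

$$H\colon D(\xi_1,\xi_3)\to K\bigl(D(\xi_1,\xi_2),D(\xi_2,\xi_3),\top\bigr),\qquad g\colon D(\xi,\xi)\to\top,\qquad \Phi\colon K(u,u,u)\to\top .$$

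Sliding $g$ through $\Phi$ gives

$$\Phi_{D(X,X)}\circ K(1,1,g_X)\circ H_{X,X,X}\approx\Phi_\top\circ K(g_X,g_X,1)\circ H_{X,X,X}.$$

On the left, the composite graph of [12] has a cycle, which runs from $\xi_2$ through $\Phi$, $g$ and $\Phi$ again back to $\xi_2$. On the right, the graph is a path through $\xi_1$, the first $g$, $\xi_2$, the second $g$ and $\xi_3$. So the left side is dinatural although its graph is cyclic.

This agrees with Petrić's theorem, which concerns transformations about which only the graphs are known. Here we also know that $\Phi$ is dinatural with respect to the components of $g$.

## 3. Compositionality of dinatural transformations under substitution

**Theorem 3.1.** *There is a proper signature with five generators and no erasing variables whose compositionality problem is undecidable, and indeed complete among recursively enumerable sets. The same holds for its word problem once $f\colon A\to B$ is adjoined.*

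We first turn the halting problem into a connectivity problem for inequalities. We then realise the inequalities by Petri nets, and their disjunctions by the slide of Example 2.5.

### 3.1. From counter machines to clauses

We consider points $z=(z_1,\dots,z_k)\in\mathbb Z^k$, with the convention $z_0=0$. An *atom* is an inequality $z_i+d\le z_j$ with $i\ne j$ and $d\in\mathbb Z$. A *clause* is a disjunction of two atoms. A *unit move* changes one coordinate by $\pm1$.

**Lemma 3.2.** *There are a complete recursively enumerable set $E\subseteq\mathbb N$, a finite set of clauses with solution set $S\subseteq\mathbb Z^k$, an atom $P_h$, and a computable sequence of points $z^n\in S\cap\mathbb N^k$, such that:*

1. *the two atoms of a clause share no coordinate other than $z_0$;*
2. *if $n\in E$, then unit moves within $S\cap\mathbb N^k$ lead from $z^n$ to a point satisfying $P_h$;*
3. *if $n\notin E$, then unit moves within $S$ do not lead from $z^n$ to such a point.*

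*Proof.* By Minsky [14], there is a deterministic two-counter machine for which the set $E$ of those $n$ such that it halts from $(q_0,n,0)$ is complete. We may assume that it has a single halting state $q_h\neq q_0$, and that no instruction leads from a state to itself.

Forget the directions in its configuration graph. Each edge is then an instance of one of finitely many *rules* $\rho$, each joining two states $q\ne q'$. A rule either increments counter $i$ or requires counter $i$ to be zero. By determinism, halting is invariant along edges. So $n\in E$ exactly when $(q_0,n,0)$ is connected to a configuration with state $q_h$.

Take coordinates $s_q$ for the states, $p_\rho$ for the rules, and $a_i,b_i,c_i$ for $i=1,2$. Encode $(q,n_1,n_2)$ by $s_q=1$ and $a_i=b_i=c_i=n_i$, with all other coordinates zero. Replace each edge by a path of unit moves:

$$\begin{aligned}
\text{increment:}&\quad +p_\rho,\ +a_i,\ -s_q,\ +b_i,\ +s_{q'},\ +c_i,\ -p_\rho;\\
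\text{zero test:}&\quad +p_\rho,\ -s_q,\ +s_{q'},\ -p_\rho .
\end{aligned}$$

An interior point of such a path determines the rule, the stage reached and the counter values. The paths therefore form a subdivision $G$ of the configuration graph. Let $P_h$ be the atom $1\le s_{q_h}$. Then $n\in E$ exactly when the code of $(q_0,n,0)$ is connected in $G$ to a point satisfying $P_h$.

Fix a rule and one move of its path. The two endpoints of this move, taken over all permitted counter values, form a set that we call a *zone*. It is defined by a conjunction of atoms. Within it, every coordinate other than the one being moved is either constant or tied to another coordinate by a fixed difference. For example, the zone of $+b_i$ has $a_i=c_i+1$ and $0\le c_i\le b_i\le a_i$. Hence the edges of $G$ are exactly the unit moves with both ends in a common zone.

Let the zones be $Z_1,\dots,Z_m$. We express their union by clauses, using auxiliary coordinates in the manner of [7]. Add coordinates $v_1,\dots,v_{m-1}$, and put $v_0=0$ and $v_m=1$. For each $j$ and each atom $P$ defining $Z_j$, take the clause

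$$(v_j\le v_{j-1})\vee P .$$

Property 1 is clear. The sequence $v$ always ascends at some $j$, and the clauses then force the old coordinates to lie in $Z_j$. So a unit move in $S$ either changes only $v$ or is an edge of $G$.

Conversely, an edge in $Z_j$ can be traversed with $v$ equal to the sequence of zeros and ones that jumps at $j$. At a point of $Z_j\cap Z_{j'}$ with $j<j'$, we can move the jump from $j$ to $j'$ by lowering $v_{j'-1},\dots,v_j$ in that order. The intermediate sequences ascend only at $j$ and $j'$, and the process is reversible.

Let $z^n$ be the code of $(q_0,n,0)$, with $v$ jumping at the first zone that contains this code. Properties 2 and 3 follow. ∎

We add one *special clause* $(0\le z_1)\vee P_h$. It plays no part in the definition of $S$.

### 3.2. The signature

The functor symbols are constants $o$ and $\top$, a symbol $K$ described below, and

$$D\ (+,-),\qquad W\ (+,-,-),\qquad W'\ (-,+,+),\qquad W_*\ (+,-,-,+,-).$$

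The five generators are

$$\tau\colon o\to o,\qquad g\colon W(x,x,y)\to W'(y,y,x),\qquad g_*\colon W_*(x,x,y,\xi,\xi)\to W'(y,y,x),$$

$$H\colon D(\xi_1,\xi_3)\to K(\dots),\qquad \Phi\colon K(\dots)\to\top .$$

The variables of $H$ are $\xi_1,\xi_2,\xi_3$ and $z_i$ for $i\in\{0,\dots,k,\infty\}$. For each such $i$, the symbol $K$ has two arguments, of signs $+$ and $-$. Both contain $z_i$ in $H$, and both contain a variable $z_i'$ in $\Phi$.

For each clause $\kappa=(z_i+d\le z_j)\vee(z_{i'}+d'\le z_{j'})$, the symbol $K$ has four further arguments, called the *lines* of $\kappa$. They are filled as follows.

| line | sign | in $H$ | in $\Phi$ |
|---|---|---|---|
| 1 | $+$ | $W(z_\infty,z_i,z_0)$ | $u_\kappa$ |
| 2 | $+$ | $W(z_j,z_0,z_0)$ | $u_\kappa$ |
| 3 | $-$ | $W'(z_\infty,z_{i'},z_0)$ | $u_\kappa$ |
| 4 | $-$ | $W'(z_{j'},z_0,z_0)$ | $u_\kappa$ |

For the special clause we use $W_*$ instead of $W$. Its two extra arguments contain $\xi_1,\xi_2$ on line 1 and $\xi_2,\xi_3$ on line 2. In what follows, $g$ and $W$ are to be read as $g_*$ and $W_*$ for this clause.

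The signature is proper, and every variable has an input and an output.

**Modes and states.** A *mode* selects one atom in each clause. It determines a composite $D(X,X)\to\top$ in three stages.

1. Apply $H$, with every $z_i$ instantiated at $o$ and every $\xi_i$ at $X$.
2. For each clause, apply $g$ on lines 3 and 4 if the first atom is selected, and on lines 1 and 2 otherwise. All four lines now hold the same term.
3. Apply $\Phi$.

The occurrences of $o$ in this composite form a Petri net, as in [12, §2]. There is one transition for each occurrence of $o$ in the instance of a variable of a step. A place is an occurrence of $o$, followed from the transition of which it is an output to the transition of which it is an input. Every place has one source and one target.

We give each place an *offset*. It is $-d$ for the place at $H$ in the second argument of line 1, and $-d'$ for the corresponding place on line 3. It is $1$ for the place from $z_i'$ to $z_i$ when $i\ne0$. All other offsets are zero.

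A *state* is a mode together with an integer *count* for each transition, such that $z_0$ and $z_0'$ have count $0$ and every place has a non-negative *marking*

$$\text{count of source}-\text{count of target}+\text{offset}.$$

We use the name of a transition for its count, and call $(z_1,\dots,z_k)$ the *point* of the state.

Suppose that the first atom of $\kappa$ is selected. Then $\kappa$ has transitions $\Phi_1,\Phi_2,\Phi_3$, for the first three arguments of the instance of $u_\kappa$, and $x_3,x_4,y_3,y_4$, for the copies of $g$ on lines 3 and 4. Its markings are non-negative exactly when

$$z_i+d\le\Phi_2,\qquad 0\le\Phi_2\le x_3,x_4\le\Phi_1\le z_j,z_\infty,\tag{4}$$

$$z_{i'}+d'\le y_3\le z_\infty,\qquad 0\le y_4\le z_{j'},\qquad 0\le\Phi_3\le y_3,y_4.\tag{5}$$

We call $\Phi_1,\Phi_2,x_3,x_4$ the *side* of the first atom, and $\Phi_3,y_3,y_4$ the side of the second. If the second atom is selected, the description is the same after exchanging the atoms, $x$ with $y$, and lines $1,2$ with lines $3,4$. By (4), **every selected atom holds at the point of a state.**

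Two states are *adjacent* if they differ by one of the following operations.

- A *firing* changes one count by $\pm1$.
- A *switch* applies to a clause whose count is constant on each of its two sides. It changes the selected atom, and gives each new side the constant count of the corresponding old side.

For a state $\sigma$, let $w_\sigma(X)$ be the composite of its mode with as many steps $\tau$ inserted on each place as its marking. This is well defined up to exchanges.

**Lemma 3.3.** *Up to exchanges, the composites obtained from $w_\sigma(X)$ by one slide are exactly the $w_{\sigma'}(X)$ with $\sigma'$ adjacent to $\sigma$.*

*Proof.* Since no variable is erasing, a slide can only move steps that are already present, from all inputs of a variable to all its outputs or conversely. These steps act inside the instance of that variable. They cannot be $H$ or $\Phi$, which act at the root.

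If they are copies of $\tau$, the slide removes one $\tau$ from each input place of a transition and adds one to each output place, or does the reverse. This is a firing. Exchanges bring the copies of $\tau$ next to the relevant step whenever the places concerned are non-empty. The transitions $z_0,z_0'$ never fire, since both places between them are empty.

Otherwise two copies of $g$ slide through a variable $u_\kappa$. They can be brought next to $\Phi$ exactly when all places between them and $\Phi$ are empty. This says that the count is constant on each side of $\kappa$. After the slide they lie on the other two lines, again with empty places between them and $\Phi$. Each place of $\kappa$ at $H$ keeps its marking, and its other end belongs to the side of the same atom as before. So the slide is a switch. ∎

The first part of the next lemma is the usual firing argument for marked graphs [3].

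**Lemma 3.4.**

1. *Two states of the same mode whose points differ in at most one coordinate are connected by firings.*
2. *If the atoms selected by a mode hold at $z\in\mathbb N^k$, there is a state of that mode with point $z$ in which every clause with two true atoms can be switched.*

*Proof.* For part 1, the pointwise minimum of two states is a state. So we may assume that the counts of $\sigma$ are at most those of $\sigma'$. Let $Y$ be the set of transitions at which they are smaller. It suffices to show that, if $Y$ is non-empty, some member of $Y$ can fire forwards in $\sigma$.

If none can, each member of $Y$ has an empty input place. The source of that place is in $Y$ too, since its marking in $\sigma'$ is non-negative. Hence $Y$ contains a simple cycle of empty places.

This cycle avoids $z_0$, which is not in $Y$. It avoids every other $z_i'$, because the two places between $z_i$ and $z_i'$ always hold one token between them. It therefore avoids $z_\infty$, whose only input comes from $z_\infty'$. There are no cycles inside a clause. A path through a clause that starts at a coordinate $z_j$ ends at $z_0$ or at a different coordinate. So the cycle contains two of $z_1,\dots,z_k$, contrary to the hypothesis.

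For part 2, give the side of each true atom $z_i+d\le z_j$ the constant count $z_j$. A false atom is not selected. In the notation of (5), we give its side the counts $y_3=z_{i'}+d'>0$ and $y_4=\Phi_3=0$. Finally take $z_\infty$ large and $z_i'=z_i$ for all $i$. ∎

*Proof of Theorem 3.1.* Using Lemma 3.4(2), compute a state $\sigma_n$ with point $z^n$ that selects $0\le z_1$ in the special clause. We show that $w_{\sigma_n}$ is dinatural if and only if $n\in E$.

Suppose $n\in E$, and take the path given by Lemma 3.2(2). For each unit move and each ordinary clause, one of the atoms holds at both ends. Indeed, one atom does not involve the coordinate being moved, and if that atom is false then the other is true at both ends. Selecting these atoms, and $0\le z_1$ in the special clause, gives a mode in which Lemma 3.4 realises the move. Two modes valid at the same point differ only in clauses with two true atoms, so the same lemma lets us pass between them.

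At the end of the path we can switch the special clause. Thus $w_{\sigma_n}\approx w_\sigma$ for a state $\sigma$ in which $g_*$ lies on lines 1 and 2. In $w_\sigma$, the step $f$ slides successively through $\xi_1$, the first copy of $g_*$, $\xi_2$, the second copy of $g_*$, and $\xi_3$. This proves (3).

Suppose $n\notin E$. The points of states lie in $S$. A firing changes the point by at most a unit move, and a switch does not change it. By Lemma 3.2(3), no state connected to $\sigma_n$ selects $P_h$.

Now apply moves to the left side of (3), which is $w_{\sigma_n}(B)\circ D(f,1)$. The steps $\tau$, $g$ and $g_*$ can only move as in Lemma 3.3, so $g_*$ stays on lines 3 and 4. The step $f$ can slide through $\xi_1$ onto line 1, and back. It cannot slide through $\Phi$, since that would need a second copy of $f$. Hence the variable $\xi_2$ of $H$ is instantiated at $B$ in every composite we reach. On the right side of (3) it is instantiated at $A$, so (3) fails. ∎

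## 4. Coherence for extranatural transformations

For linear signatures there is a complete invariant, which we define in Section 4.1.

**Theorem 4.1.** *Over a linear proper signature, two parallel composites are equal in every model if and only if their foams are isomorphic.*

Until Section 4.3, the signature is linear and proper.

### 4.1. Foams

Fix closed terms $t,t'$ and a finite set of *events*, each labelled by a generator $l\to r$. The *ports* are the nodes of $t$ and $t'$, together with the nodes of $l$ and $r$ for each event. A port is *incoming* if it is positive in $l$ or $t'$, or negative in $r$ or $t$. Otherwise it is *outgoing*.

A *system of threads* is a finite set of directed intervals and circles, labelled by functor symbols. Each interval runs from an outgoing port to an incoming port, both carrying its symbol. Each port is the end of exactly one interval. The circles are called *closed threads*. Such a system determines two families of chains, each chain being a directed interval or circle.

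- The *upper chains* are formed from the threads. At each event, join the thread ending at the root of $l$ to the thread starting at the root of $r$.
- The *lower chains* are formed from the pairs $(\theta,i)$, where $i$ is an argument of the symbol of the thread $\theta$. Such a pair is a copy of $\theta$, reversed if the argument is negative. For each variable of each event, join the pair ending at its input to the pair starting at its output.

The ends of the open lower chains are arguments occupied by ports, so they correspond to the non-root ports. The ends of the open upper chains are the non-root ports and the roots of $t$ and $t'$.

**Definition 4.2.** A *foam* $t\to t'$ consists of events and a system of threads in which one upper chain, the *axis*, runs from the root of $t$ to the root of $t'$, together with a bijection between the other upper chains and the lower chains. The bijection must match closed chains with closed chains, and each open chain with one having the same ends. A matched pair is a *band*.

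An isomorphism of foams consists of bijections of events and of threads that preserve labels, ports and bands, and fix the ports of $t$ and $t'$.

Let $w$ be a composite $t=t_0\to\dots\to t_n=t'$. Its foam has the steps as events. At each step, we *link* nodes and edges as follows.

- Each node of the context is linked to its copy in the next term.
- For each variable, each node of the instance at the input is linked to the corresponding node of the instance at the output. These two instances may lie in the same term.
- The edges below linked nodes are linked, and so are the two edges at the position of the step.

The nodes not linked at a step are its ports. Direct positive nodes and edges from earlier steps to later ones, and negative ones in the opposite way. The links respect these directions.

The linked nodes form the threads. The linked edges also form paths and cycles. The nodes above the edges of one such path or cycle run through an upper chain. Unless these are the root edges, the nodes below them, with the arguments they occupy, run through a lower chain. We match these two chains.

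**Example 4.3.** Take $\mathrm{cup}\colon a\to D(x,x)$ and $\mathrm{cap}\colon D(x,x)\to b$, with $D$ of variance $(+,-)$. Let $w$ be a word in generators of type $o\to o$. The foam of $\mathrm{cap}_o\circ D(w,1)\circ\mathrm{cup}_o$ has one closed band. Its lower chain consists of the two arguments of the $D$-thread, and its upper chain carries the letters of $w$. The foam thus records $w$ up to cyclic rotation.

**Lemma 4.4.** *Moves preserve the foam up to isomorphism.*

*Proof.* In a linear signature, a move replaces two consecutive steps by two others with the same generators and the same outer terms. No cycle of links is confined to the middle term. For an exchange, this is because every node and edge belongs to the context of one of the steps. For a slide of $g$ through $\varphi$, a link made by a variable of $\varphi$ always has an end outside the part on which $g$ acts.

It therefore suffices to see that the links connect the ports, and the nodes and edges of the outer terms, in the same way before and after the move. For an exchange this is immediate. For a slide at $x$, follow the links from the input of $x$ to its output. We pass once through $g$ and once through the link made by $x$, in one order or the other. The latter link preserves positions within the instance, so the result is the same. All other connections are unaffected. ∎

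### 4.2. The value of a foam

We evaluate a foam by making it into a metric band complex, a notion familiar from the theory of real trees [1].

A *metric* on a foam gives each thread a positive length, and each band a direction-preserving isometry between its two chains. A composite gives its foam the *unit metric*, in which each node contributes length $1$.

Let $\Gamma$ be the graph whose edges are the threads, with one vertex for each event and two *boundary vertices*, for $t$ and $t'$. Closed threads are circles in $\Gamma$. The points of $\Gamma$ other than the boundary vertices are exactly the interior points of the upper chains, an event being the junction of its two root threads.

Each lower chain maps continuously to $\Gamma$ by forgetting the arguments. A foam is *rooted* if every component of $\Gamma$ can be reached from that of the axis by repeatedly passing from a lower chain to the matching upper chain. This does not depend on a metric. The foam of a composite is rooted, by induction on the distance of a node from the root of its term.

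Fix a rooted foam with a metric. An interior point $y$ of an upper chain other than the axis has a *parent* $\pi(y)$, obtained by passing to the lower chain and then to $\Gamma$. A point inside a thread has one child for each argument of its symbol. An event has one child for each variable.

Let $\varepsilon$ be the least length of a thread. Since matched open chains have the same ends, we have the following property.

> $(*)$ The point at distance $\delta<\varepsilon$ along the thread at a non-root port has as its parent the point at distance $\delta$ along the thread at the port immediately below.

The *depth* of a point is the number of applications of $\pi$ needed to reach the axis. Boundary vertices have depth $0$.

**Lemma 4.5.** *Depth is finite and bounded on $\Gamma$.*

*Proof.* Let $h$ bound the heights of $t$, $t'$ and the sides of all generators. Suppose that $y$ has finite depth $d$, and is joined to $y'$ by a path of length less than $\varepsilon$. We show by induction on $d$ that $y'$ has depth at most $(h+1)(d+1)$.

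The path meets at most one vertex. If it meets a boundary vertex, then $y'$ has depth at most $h$, by $(*)$. Otherwise, again by $(*)$, at most $h$ applications of $\pi$ to each of $y$ and $y'$ give two points at distance less than $\varepsilon$ on one upper chain. If that chain is the axis, we are done. If not, their parents are at distance less than $\varepsilon$ in $\Gamma$, and the first has depth less than $d$. The induction hypothesis gives the bound.

Consequently, if a component of $\Gamma$ has one point of finite depth, then depth is bounded on it. If a lower chain lies in such a component, so does the matching upper chain. The lemma follows because the foam is rooted. ∎

Call an interior point of an upper chain *regular* if it is not of the form $\pi^n(e)$ for an event $e$ and $n\ge0$. Only finitely many points are irregular. The descendants of a regular point $y$ are regular and, labelled by the symbols of their threads, form a closed term $\mathrm{tm}(y)$.

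An *arc* is a directed path in an upper chain with regular endpoints. To an arc $J$ from $y$ to $y'$ we assign a $\approx$-class $\mathrm{val}(J)\colon\mathrm{tm}(y)\to\mathrm{tm}(y')$ by three rules.

**(V1)** If $J$ lies inside a thread with symbol $F$, the children of its points form one arc $J_i$ for each argument. Put $\mathrm{val}(J)=F(\mathrm{val}\,J_1,\dots,\mathrm{val}\,J_k)$. The types match, because $J_i$ is reversed when the argument is negative.

**(V2)** Suppose that $J$ is shorter than $\varepsilon$ and contains an event labelled $\varphi\colon l\to r$. By $(*)$, the part of $J$ before the event lifts to the threads at all ports of $l$, and the part after it lifts to those of $r$. For each variable $x$ we obtain two adjacent pieces of a lower chain, at the input and the output of $x$. Together they give an arc $J_x$ in the matching upper chain. Put $\mathrm{val}(J)=\varphi[(\mathrm{val}\,J_x)_x]$. The types match, because $J_x$ starts over the input of $x$ and ends over its output.

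**(V3)** Cut an arbitrary arc at regular points into arcs of these two kinds, and compose their values.

**Lemma 4.6.** *These rules define $\mathrm{val}$ independently of the cuts.*

*Proof.* Every point of an arc $J_i$ or $J_x$ is a proper descendant of a point of $J$. By Lemma 4.5 we may therefore use downward induction on the least depth of a point of the arc.

Two subdivisions have a common refinement, so it suffices to consider one extra cut in an arc of one of the first two kinds. For (V1), the claim is functoriality.

For (V2), suppose that the cut is before the event, and divides $J$ into $I$ followed by $J'$. Applying (V1) through the ports of $l$ gives $\mathrm{val}(I)=l\langle a,b\rangle$. Here $a_x$ and $b_x$ are the values of the parts of $J_x$ lying over $I$ at the input and the output of $x$. We take an identity when that occurrence belongs to $r$, so $r\langle a,b\rangle$ is an identity. By induction,

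$$\mathrm{val}(J_x)=b_x\circ\mathrm{val}(J'_x)\circ a_x .$$

Equation (2) now gives $\mathrm{val}(J)=\mathrm{val}(J')\circ\mathrm{val}(I)$. A cut after the event is symmetric. ∎

The same induction shows that an arc with no irregular points has an identity as its value. By $(*)$, the interior points of the axis within $\varepsilon$ of its two ends are regular, with terms $t$ and $t'$ respectively. The *value* of the metric foam is that of the axis with a short piece removed at each end. It is a class of composites $t\to t'$.

**Lemma 4.7.** *The value of a rooted foam does not depend on the metric.*

*Proof.* The lengths range over the positive solutions of a system of linear equations, one for each band. This set is convex. For open bands the isometry is determined by the lengths. After choosing base points and rescaling, the isometries of the closed bands range over a torus. So the space of metrics is connected.

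The computation of the value at one metric uses finitely many cuts. Perturb the metric, keeping each chosen cut point at the same relative position on its thread. The descendants of these points move continuously. The computation requires only that finitely many points lie inside specified threads in a specified order, and that finitely many arcs are shorter than every thread. These conditions are open. Hence all nearby metrics yield the same expression, and the value is locally constant. ∎

*Proof of Theorem 4.1.* One direction is Proposition 2.4 together with Lemma 4.4.

For the other, give the foam of $w$ its unit metric. Then $t_k$ occupies the interval $[k,k+1]$ of the axis, and the only event over the point $k$ is the $k$-th step. Evaluate a short arc about $k$. Rule (V1) passes through the context of the step, and (V2) then gives its generator. All remaining arcs have no irregular points. The value of this arc is therefore the $k$-th step, and the value of the foam is the class of $w$.

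If $w$ and $w'$ have isomorphic foams, they give two metrics on one rooted foam. Lemma 4.7 gives $w\approx w'$. ∎

### 4.3. Identity functors and decidability

The links between nodes make sense for every linear signature, proper or not. The proof of Lemma 4.4 shows that moves preserve the closed threads and their labels. In contrast with Example 2.5, the criterion of Eilenberg and Kelly therefore remains exact under substitution.

**Corollary 4.8.** *Over a linear signature, $w(X)$ is dinatural if and only if it has no closed thread labelled $X$.*

*Proof.* If there is no such thread, every $X$-thread runs from an input of $w$ to an output. As in [6], we move $f$ along each of them by slides and exchanges, and obtain (3). If there is one, the left side of (3) has a closed thread labelled $B$ and the right side has none. ∎

To remove properness from the word problem, we use the effectiveness of Section 4.2.

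**Lemma 4.9.** *Given a linear proper signature, terms $t,t'$ and numbers $n,m$, one can compute a finite list of composites $t\to t'$ that represents the class of every such composite with at most $n$ steps and $m$ closed threads.*

*Proof.* There are finitely many foams within these bounds, and they can be listed. Rootedness is decidable. Linear programming decides whether a foam has a metric, and gives a rational one if it does. For each rooted foam with a metric, apply (V1)–(V3) with rational cut points, expanding each $\varphi[g]$ by (1). By Lemma 4.7 and the proof of Theorem 4.1, the result is equivalent to every composite with that foam. ∎

**Theorem 4.10.** *The word problem is decidable for linear signatures, uniformly in the signature.*

*Proof.* Suppose that one side of a generator $\varphi\colon l\to r$ is a variable $x$. By linearity, $x$ occurs once on each side, positively. Replace $\varphi$ by the generators $\varphi_F$ obtained by substituting $F(y_1,\dots,y_k)$ for $x$, where $F$ ranges over the functor symbols and the $y_i$ are fresh. Doing this for all such generators gives a linear proper signature $\Sigma'$. It has the same steps and composites as $\Sigma$, since every closed term begins with a functor symbol.

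Every $\Sigma'$-move is a $\Sigma$-move. The only additional $\Sigma$-moves slide a step through such a variable $x$ when the step acts at the root of the instance of $x$. They are the instances, in context, of the finitely many equations

$$\varphi_{F'}\circ l[\psi/x]=r[\psi/x]\circ\varphi_F\ \colon\ l[l'/x]\to r[r'/x].\tag{6}$$

Here $\psi\colon l'\to r'$ is a generator of $\Sigma'$ with fresh variables, and $F,F'$ are the root symbols of $l',r'$.

For each equation (6), add a generator $\chi\colon l[l'/x]\to r[r'/x]$. This gives a linear proper signature $\Sigma''$. For a $\Sigma''$-composite $z$, let $Lz$ and $Rz$ be the $\Sigma'$-composites obtained by replacing every $\chi$ by the left or the right side of its equation.

On either side of (6), the nodes in the instance of a variable are linked from its input to its output. Every other node lies on a thread that reaches a port of one of the two steps. This has two consequences. First, $z$, $Lz$ and $Rz$ have the same number of closed threads. Second, both sides of (6) are dinatural in each variable by Corollary 4.8. They therefore interpret $\chi$ in the free model of $\Sigma'$, so $L$ and $R$ preserve $\approx$.

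Now let $w,w'\colon t\to t'$ be given, where $w$ has $n$ steps and $m$ closed threads over $\Sigma'$. Every composite equivalent to $w$ over $\Sigma$ has the same two numbers. Compute the list of Lemma 4.9 for $\Sigma''$ with these bounds. Form the finite graph whose vertices are isomorphism classes of $\Sigma'$-foams, with an edge between the foams of $Lz$ and $Rz$ for each $z$ in the list. Include the foams of $w$ and $w'$ as vertices.

If these two vertices are connected, then $w\approx w'$ over $\Sigma$, by Theorem 4.1 and (6). Conversely, consider a sequence of $\Sigma$-moves from $w$ to $w'$. Each move either preserves the $\Sigma'$-foam, or passes between $Lz$ and $Rz$ for some $z$ with $n-1$ steps and $m$ closed threads. Replacing $z$ by its representative in the list changes neither foam, so such a move follows an edge of the graph. Connectivity in a finite graph thus decides the problem. ∎

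## 5. The boundary of decidability

Theorem 3.1 uses both branching and bending, and Section 4 shows that bending alone is harmless. We now examine branching alone and erasing alone.

**Proposition 5.1.** *Over a proper signature with no erasing or bending variables, every $\approx$-class is finite, and the word problem is decidable.*

*Proof.* Each variable occurs on both sides of its generator, always with the same polarity. We construct a model whose objects are natural numbers and whose morphisms are matrices over $\mathbb N[\lambda]$.

A functor symbol sends $(n_1,\dots,n_k)$ to $1+n_1+\dots+n_k$. It acts on morphisms by block sum, with a $1\times1$ identity as the first block and with negative arguments transposed. A closed term thus denotes its number of nodes.

The matrix of $\varphi\colon l\to r$ has the entry $\lambda$ from every node of $l$ to every node of $r$. It has the block $\lambda I$ from every occurrence of a variable in $l$ to every occurrence of the same variable in $r$. Its other entries are zero. This family is natural in each variable, and by our hypotheses it has no zero row or column.

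Let $p(\lambda)$ be the sum of the entries of the matrix of a composite. It is a sum over paths of nodes through the successive terms, where a path contributes one factor $\lambda$ for each step that acts on it. Since there are no zero rows or columns, every step acts on some path. The number of steps is therefore at most $p'(1)$, which depends only on the class.

A step from a given term is determined by its generator and its position. Hence each class is finite, and we can list it by applying moves until nothing new appears. ∎

**Proposition 5.2.** *There is a proper signature of covariant functors, with no branching or bending variables, whose word problem is undecidable.*

*Proof.* Take a finitely presented semigroup with undecidable word problem [20]. Use a unary covariant symbol for each letter, a constant $o$, and a generator $u(x)\to v(x)$ for each relation $u=v$. Add constants $a,b$, a unary covariant symbol $F$, and generators

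$$\eta\colon a\to F(x),\qquad \zeta\colon F(x)\to b .$$

For a word $s$, put $w_s=\zeta_{s(o)}\circ\eta_{s(o)}$. A step $g\colon s(o)\to s'(o)$ gives

$$w_s\approx\zeta_{s'(o)}\circ F(g)\circ\eta_{s(o)}\approx w_{s'} .$$

Conversely, moves preserve the form $\zeta\circ F(w)\circ\eta$, where all the terms in $w$ are words equal to $s$ in the semigroup. So $w_s\approx w_{s'}$ exactly when $s=s'$ in the semigroup. ∎

**Theorem 5.3.** *Choose a subset of the properties erasing, branching and bending. Consider the proper signatures whose variables have none of the remaining properties. Their word problem is decidable, uniformly in the signature, if the subset excludes erasing and does not contain both branching and bending. In every other case, one such signature has an undecidable word problem.*

*Proof.* The decidable cases are Theorem 4.1 and Proposition 5.1. The undecidable cases are Theorem 3.1 and Proposition 5.2. ∎

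## 6. Conclusions

The transformations of Eilenberg and Kelly form a maximal decidable class in the following sense. Their word problem is decidable without restriction on loops or identity functors, and allowing either erasing or branching makes it undecidable. In the proper case, what has to be remembered about closed loops is exactly the tracing of symbols and the matching of closed chains.

For general dinatural transformations, Theorem 3.1 limits what any completion of the programme of [12] can achieve. It does not exclude a monoidal closed structure that embodies substitution, and acyclicity remains a sufficient condition for dinaturality. However, no computable assignment of graphs to composites can make dinaturality correspond exactly to a decidable property of the graph. Nor can it make equality of composites correspond exactly to isomorphism of finite graphs.

Two questions remain open. For signatures that are not proper, we have not settled the case with branching but neither erasing nor bending, to which the proof of Proposition 5.1 does not apply. We also do not know the complexity of the problem in Theorem 4.10.
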